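\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{bm}

\title[Weighted Monna maps and roots of unity]{Schneider--Teitelbaum polynomials, weighted Monna maps and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short elementary proof of Katagiri's formula for the valuations of Schneider--Teitelbaum polynomials at a Lubin--Tate period.
It covers every prime $p$, every unramified extension of $\Q_p$ of degree $f \geq 2$, and every Lubin--Tate formal group attached to $p$ with $p$-typical logarithm.
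The indices that are powers of $p$ are treated directly, and all other indices follow from one product over roots of unity.
Neither Witt vectors nor the Artin--Hasse exponential is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $v_p$ be the valuation on $\C_p$ with $v_p(p)=1$.
Throughout, $L \subset \C_p$ is the unramified extension of $\Q_p$ of degree $f \geq 2$, and $q=p^f$.

In their $p$-adic Fourier theory, Schneider and Teitelbaum \cite{ST01} attach to a Lubin--Tate formal group a sequence of polynomials, which play over $\OO_L$ the part that binomial polynomials play over $\Z_p$.
Let $\G$ be a Lubin--Tate formal group over $\OO_L$ attached to $p$, with logarithm $\log_\G(Z)=Z+\cdots$.
Its {\it Schneider--Teitelbaum polynomials} are the coefficients in
\begin{align*}
\exp(X\log_{\G}(Z))=\sum_{n=0}^{\infty} P_n(X)Z^n.
\end{align*}
The $\OO_L$-module $\operatorname{Hom}_{\OO_{\C_p}}(\G, \widehat{\mathbb{G}}_m)$ is free of rank one, and each generator has the form $\exp(\Omega \log_\G(Z))-1$ for some $\Omega \in \C_p$, called a {\it period} of $\G$.
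In particular, $P_n(\Omega) \in \OO_{\C_p}$ for all $n$.
By \cite[Lemma 3.4(b)]{ST01}, every period satisfies
\begin{align}\label{period}
v_p(\Omega)=u \coloneqq \frac{1}{p-1}-\frac{1}{q-1}.
\end{align}

Ardakov and Berger \cite[Theorem 1.5.2]{AB24a} used a Newton polygon to find $v_p(P_n(\Omega))$ when $n$ is a power of $p^{f-1}$.
They then found it for all $n$ in the case where $f=2$ and $\log_\G(Z)=\sum_{i \geq 0} Z^{q^i}/p^i$ \cite[Theorem A]{AB24b}.
To extend this result, Katagiri \cite{Ka26} introduced the {\it weighted Monna map} $w_f : \Z_{\geq 0} \rightarrow \Q$, which is determined by the two rules
\begin{enumerate}
\item[(M1)] $w_f(r)=ru-v_p(r!)$ for $0 \leq r<p^{f-1}$,
\item[(M2)] $w_f(p^{f-1}n+r)=p^{-1}w_f(n)+w_f(r)$ for $n \geq 0$ and $0 \leq r<p^{f-1}$.
\end{enumerate}
Our purpose is to give a simpler proof of the main theorem of that paper.

\begin{thm}[{Katagiri \cite[Theorem 1.2]{Ka26}}]\label{main}
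Assume that $\log_\G(Z)$ is $p$-typical, that is, it involves only the monomials $Z^{p^i}$ with $i \geq 0$.
Then every period $\Omega$ of $\G$ satisfies
\begin{align*}
v_p(P_n(\Omega))=w_f(n) \qquad \text{for all } n \geq 0.
\end{align*}
\end{thm}

From now on, we fix a period $\Omega$ and put
\begin{align*}
c_n \coloneqq P_n(\Omega), \qquad F(Z) \coloneqq \exp(\Omega \log_\G(Z))=\sum_{n=0}^{\infty} c_nZ^n.
\end{align*}
The proof in \cite{AB24b} analyzes the functional equation of $F$ modulo $p^2$, and depends on the bound $w_2(n)<1+1/(q-1)$.
The proof in \cite{Ka26} factors $F$ into Artin--Hasse exponentials, shows that the parameters $b_i$ of the factors are integral, and computes their valuations using Frobenius and Verschiebung on the Witt vectors of $\OO_{\C_p}/p\OO_{\C_p}$.

We work with the coefficients $c_n$ themselves.
The valuation of $c_{p^i}$ is less than $1$, so the functional equation modulo $p$ determines it from the first $f-1$ values of $i$.
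If $n \geq 1$ is not a power of $p$, then it has a divisor $m>1$ prime to $p$, and $p$-typicality gives
\begin{align*}
\prod_{\xi^m=1} F(\xi Z)=1.
\end{align*}
The coefficient of $Z^n$ in this identity expresses $mc_n$ through earlier coefficients, and $m$ is a $p$-adic unit.
For instance, if $p=3$, $n=4$ and $m=2$, then $2c_4=2c_1c_3-c_2^2$, and the last term is negligible because $2+2$ involves a carry in base $3$.
In general, the multinomial theorem identifies the dominant term.

Several ingredients come from earlier work.
The product over roots of unity is the condition by which Cartier \cite{Ca67} defines $p$-typical curves, and the use of the $c_{p^i}$ as coordinates goes back to Dieudonn\'e's hyperexponential series \cite{Di55}.
The shape of our dominant term is modelled on the term $\prod_i b_i^{n_i}/n_i!$ in \cite[Section 4]{Ka26}; for the last digit, see also \cite[Proposition 3.9]{AB24b}.
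The four elementary lemmas below have counterparts in \cite{AB24b} or \cite{Ka26}, as indicated, and we prove each of them.
What is new is the argument of Section 4, which removes the factorization, the integrality of the Artin--Hasse exponential and the theory of Witt vectors from the proof.
We quote only the facts about $\Omega$ recalled above, which both earlier proofs also take as their starting point.

Section 2 describes $w_f$ in terms of digits, and Section 3 records two consequences of the shape of $[p](Z)$.
Theorem \ref{main} is proved in Section 4.

\vspace{10pt}
\noindent
\textsc{Notation:}~ The base-$p$ digits of an integer $n \geq 0$ are denoted by $n_0, n_1, \ldots$, and their sum by $\sigma(n)$.
We write $\m$ for the maximal ideal of $\OO_{\C_p}$.

\section{The map $w_f$}

Legendre's formula $v_p(n!)=(n-\sigma(n))/(p-1)$ and \eqref{period} give, for all $n \geq 0$,
\begin{align}\label{legendre}
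v_p \left( \frac{\Omega^n}{n!} \right)=nu-v_p(n!)=\frac{\sigma(n)}{p-1}-\frac{n}{q-1}.
\end{align}

\begin{lem}[cf. {\cite[Section 2]{Ka26}}]\label{digits}
We have $w_f(n)=\sum_{i} n_iw_f(p^i)$ for all $n \geq 0$, and
\begin{align*}
1>w_f(1)>w_f(p)>w_f(p^2)>\cdots>0.
\end{align*}
\end{lem}

\begin{proof}
Put $\omega_i \coloneqq 1/(p-1)-p^i/(q-1)$ for $0 \leq i \leq f-1$, so that
\begin{align*}
1>\omega_0>\cdots>\omega_{f-1}=\omega_0/p>0.
\end{align*}
The rule $\omega_{i+f-1}=\omega_i/p$ extends these numbers to a strictly decreasing positive sequence $(\omega_i)_{i \geq 0}$.
The map $n \mapsto \sum_i n_i\omega_i$ satisfies (M1) by \eqref{legendre} and (M2) by construction, so it equals $w_f$.
\end{proof}

A decomposition $n=k_1+\cdots+k_m$ into nonnegative integers is called {\it carry-free} if, for each $i$, the $i$-th digits of $k_1, \ldots, k_m$ add up to $n_i$.

\begin{lem}[cf. {\cite[Proposition 2.1(6)]{AB24b}, \cite[Lemma 2.6]{Ka26}}]\label{carry}
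If $n=k_1+\cdots+k_m$, then $w_f(k_1)+\cdots+w_f(k_m) \geq w_f(n)$.
The inequality is strict unless the decomposition is carry-free.
\end{lem}

\begin{proof}
Add the $k_j$ in base $p$.
Each carry replaces $p$ copies of some $p^i$ by one copy of $p^{i+1}$.
By Lemma \ref{digits}, this lowers the total weight by $pw_f(p^i)-w_f(p^{i+1})>0$.
\end{proof}

\section{Preliminaries}

Until Subsection 4.2, the logarithm of $\G$ need not be $p$-typical.
Recall that multiplication by $p$ on $\G$ is a series $[p](Z) \in pZ+Z^2\OO_L[[Z]]$ with
\begin{align}\label{LT}
[p](Z) \equiv Z^q \bmod p, \qquad \log_\G([p](Z))=p\log_\G(Z).
\end{align}

\begin{lem}[cf. {\cite[Corollary 3.3]{AB24b}}]\label{frob}
For all $n \geq 0$, we have $c_{p^{f-1}n}^p \equiv c_n \bmod p\OO_{\C_p}$.
\end{lem}

\begin{proof}
By \eqref{LT}, we have $F([p](Z))=F(Z)^p$.
Modulo $p$, this reads $\sum_k c_kZ^{qk} \equiv \sum_k c_k^pZ^{pk}$.
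Compare the coefficients of $Z^{qn}$.
\end{proof}

\begin{lem}[cf. {\cite[Lemma 3.2]{Ka26}}]\label{log}
Write $\log_\G(Z)=\sum_{n \geq 1} a_nZ^n$.
Then $a_n \in \OO_L$ for $n<q$.
\end{lem}

\begin{proof}
Let $2 \leq n<q$.
Since $[p](Z)$ is divisible by $p$ in degrees below $q$, the coefficient of $Z^n$ in the second relation of \eqref{LT} gives $(p-p^n)a_n \in \sum_{k<n} pa_k\OO_L$.
As $a_1=1$ and $v_p(p-p^n)=1$, we conclude by induction.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Valuations at powers of $p$}

The next statement is deduced from Theorem \ref{main} in \cite[Proposition 4.6]{Ka26}.
We prove it directly and go in the opposite direction.

\begin{prop}\label{powers}
For all $i \geq 0$, we have $v_p(c_{p^i})=w_f(p^i)$.
\end{prop}

\begin{proof}
First let $n=p^i$ with $i \leq f-2$.
Expanding the exponential, we get
\begin{align*}
c_n=\frac{\Omega^n}{n!}+\sum_{k=1}^{n-1} \lambda_k \frac{\Omega^k}{k!},
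\end{align*}
where $\lambda_k$, the coefficient of $Z^n$ in $\log_\G(Z)^k$, is integral by Lemma \ref{log}.
For $1 \leq k<n$, we have $\sigma(k) \geq 1=\sigma(n)$, so \eqref{legendre} gives $v_p(\Omega^k/k!)>v_p(\Omega^n/n!)$.
Hence $v_p(c_n)=v_p(\Omega^n/n!)=w_f(n)$ by (M1).

It remains to pass from $i$ to $i+f-1$.
If $v_p(c_{p^i})=w_f(p^i)$, then this number is less than $1$ by Lemma \ref{digits}.
Therefore Lemma \ref{frob} and (M2) give $v_p(c_{p^{i+f-1}})=w_f(p^i)/p=w_f(p^{i+f-1})$.
\end{proof}

\subsection{The roots-of-unity method}

For $n \geq 0$, put
\begin{align*}
t_n \coloneqq \prod_{i \geq 0} \frac{c_{p^i}^{\,n_i}}{n_i!}.
\end{align*}
Each $n_i!$ is a $p$-adic unit, so Proposition \ref{powers} and Lemma \ref{digits} show that
\begin{align}\label{val_t}
v_p(t_n)=w_f(n).
\end{align}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{val_t}, it is enough to show that
\begin{align*}
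c_n \in t_n(1+\m),
\end{align*}
which we do by induction on $n$.
If $n$ is $0$ or a power of $p$ (including $1$), then $c_n=t_n$.
Otherwise, choose a divisor $m>1$ of $n$ prime to $p$ and a primitive $m$-th root of unity $\zeta \in \C_p$.
Since $\zeta^{p^i} \neq 1$, we have
\begin{align}\label{orth}
\sum_{j=1}^m \zeta^{jp^i}=0 \qquad \text{for all } i \geq 0.
\end{align}
As $\log_\G$ is $p$-typical, it follows that $\sum_{j=1}^m \log_\G(\zeta^jZ)=0$, and so $\prod_{j=1}^m F(\zeta^jZ)=1$.
Taking the coefficient of $Z^n$, we obtain
\begin{align}\label{key}
\sum_{\bm{k}} \prod_{j=1}^m \zeta^{jk_j}c_{k_j}=0,
\end{align}
where $\bm{k}=(k_1, \ldots, k_m)$ ranges over the tuples of nonnegative integers with sum $n$.

Let us replace each $c_{k_j}$ by $t_{k_j}$ in \eqref{key}, working modulo the ideal $t_n\m$.
There are $m$ tuples with an entry equal to $n$.
Because $\zeta^n=1$ and $c_0=t_0=1$, each of them contributes $c_n$ before the replacement and $t_n$ after it.
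For any other tuple, the induction hypothesis gives $\prod_j c_{k_j} \in (1+\m)\prod_j t_{k_j}$, while $\prod_j t_{k_j} \in t_n\OO_{\C_p}$ by \eqref{val_t} and Lemma \ref{carry}.
Its contribution is therefore unchanged modulo $t_n\m$, and we find that
\begin{align}\label{replace}
m(t_n-c_n) \equiv \sum_{\bm{k}} \prod_{j=1}^m \zeta^{jk_j}t_{k_j} \pmod{t_n\m}.
\end{align}

On the right-hand side, the terms with a carry lie in $t_n\m$ by Lemma \ref{carry}.
Choosing a carry-free tuple amounts to splitting each digit $n_i$, independently, as $d_1+\cdots+d_m$, where $d_j$ is the $i$-th digit of $k_j$.
By the multinomial theorem, the carry-free terms thus add up to
\begin{align*}
\prod_{i \,:\, n_i>0} \left( \sum_{d_1+\cdots+d_m=n_i} \ \prod_{j=1}^m \frac{(\zeta^{jp^i}c_{p^i})^{d_j}}{d_j!} \right)
=t_n \prod_{i \,:\, n_i>0} \left( \sum_{j=1}^m \zeta^{jp^i} \right)^{n_i}.
\end{align*}
This vanishes by \eqref{orth}, since $n>0$.
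Hence \eqref{replace} gives $m(t_n-c_n) \in t_n\m$.
As $m$ is a $p$-adic unit, $c_n \in t_n(1+\m)$.
\end{proof}

\begin{rmk}
Theorem \ref{main} also holds when $\G$ is attached to an arbitrary uniformizer $\pi=\varepsilon p$ of $L$.
Indeed, \eqref{period} is still valid, and Lemma \ref{log} is proved with $\pi$ in place of $p$.
The element $\varepsilon\Omega$ is again a period, and $F([\pi](Z))=\exp(\varepsilon\Omega\log_\G(Z))^p$, so Lemma \ref{frob} becomes
\begin{align*}
P_{p^{f-1}n}(\varepsilon\Omega)^p \equiv P_n(\Omega) \bmod p\OO_{\C_p}.
\end{align*}
Proposition \ref{powers} follows by running its induction for all periods at once, and Subsection 4.2 needs no change.
\end{rmk}

\end{document}
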